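\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Lef}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Rost nilpotence and finite-dimensional motives}
\author{Claude}
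\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the Rost nilpotence principle at every prime $p>g^2+1$ for abelian varieties of dimension $g$, at every prime $p>1+\sum(2g_i-1)$ for products of curves of genera $g_i\geq1$, and at all but finitely many primes for any variety with finite-dimensional motive. The ground field is arbitrary. These results follow from a $p$-local form of Kimura's nilpotence theorem, whose range of primes is optimal for products of elliptic curves.
\end{abstract}

\section*{Introduction}

\noindent Let $X$ be a smooth projective variety over a field $k$, and let $M(X)$ be its Chow motive with coefficients in a commutative ring $\Lambda$. One says that $X$ satisfies the \emph{Rost nilpotence principle} if an endomorphism of $M(X)$ that vanishes over some extension of $k$ is necessarily nilpotent. This property allows one to lift rational idempotents, and it guarantees that no summand of $M(X)$ disappears when the field is enlarged. It is automatic for $\Lambda=\Q$. For $\Lambda=\Z$ it is a statement about torsion cycles, and it can be studied one prime at a time.

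Rost proved the principle for quadrics \cite{R}, and Chernousov, Gille and Merkurjev extended it to projective homogeneous varieties \cite{CGM}. Vishik and Zainoulline treated generically split varieties \cite{VZ}. For surfaces over perfect fields it is due to Gille \cite{Gi}, Rosenschon--Sawant \cite{RS} and Diaz \cite{D}. Diaz also obtained it for threefolds whose zero-cycles are universally supported on a surface. We refer to Kumallagov \cite{Ku} for uniform exponents and for an account of recent cases, such as twisted Milnor hypersurfaces. These proofs either decompose the motive over the function field or reduce to cycles of codimension two, where \'etale cohomology controls torsion. Neither approach is available for an abelian threefold or for a product of three curves of positive genus.

With rational coefficients there is a different nilpotence theorem, due to Kimura \cite{Ki} and O'Sullivan (see \cite{AK}): on a finite-dimensional motive, numerically trivial endomorphisms are nilpotent. Diaz \cite{D} points out that Rost nilpotence is a torsion analogue of this kind of statement. We show that, away from small primes, the analogy becomes an implication.

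Call $\gamma\in\End(M(X))$ \emph{numerically trivial} if $\tr(\gamma_E\circ\delta)=0$ in $\Lambda$ for every field extension $E/k$ and every $\delta\in\End(M(X_E))$. A correspondence that vanishes over a field extension is numerically trivial. Set $w(C)=2g-1$ for a curve of genus $g\geq1$, $w(C)=0$ for a curve of genus $0$, and $w(A)=g^2$ for a torsor under an abelian variety of dimension $g$.

\begin{Thm}[see Theorem \ref{products}]\label{A}
Let $X=X_1\times\dots\times X_r$ be a product of curves and torsors under abelian varieties over any field. Let $p>1+\sum w(X_i)$ be a prime and $\Lambda$ a $\Z_{(p)}$-algebra. Then every numerically trivial endomorphism of $M(X)$ is nilpotent. In particular, $X$ satisfies the Rost nilpotence principle with coefficients in $\Lambda$.
\end{Thm}

\begin{Thm}[see Theorem \ref{kimura}]\label{B}
Suppose that the rational motive of $X$ is finite-dimensional. Then the conclusion of Theorem \ref{A} holds for all primes $p$ outside a finite set. The same finite set works for $X_E$, for every extension $E/k$.
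\end{Thm}

\noindent The prime $p$ may equal the characteristic, and $\Lambda$ may be $\Z/p^n$. Theorem \ref{B} applies, for example, to all smooth projective toric varieties under arbitrary tori and to all varieties that receive a surjective morphism from a product of curves. It shows that the Kimura--O'Sullivan conjecture implies Rost nilpotence at almost all primes for every variety. Complex multiplication improves the bound in Theorem \ref{A}. For products of supersingular elliptic curves we reach every prime and obtain the principle with integer coefficients (Corollary \ref{ss}).

We do not settle Rost nilpotence at the remaining primes. The stronger statement about numerically trivial correspondences can fail there. The bound of Theorem \ref{A} is optimal for powers of an elliptic curve (Remark \ref{sharp}). Moreover, a threefold constructed by Ottem carries a nonzero homologically trivial integral idempotent \cite[Prop.~3.1]{O}, although its rational motive is finite-dimensional.

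Kimura's proof uses the vanishing of an exterior power whose degree exceeds the rank of the motive, so it divides by the factorial of that rank. This is enough for Theorem \ref{B}, but for an abelian variety it excludes all primes up to a bound exponential in $g$. Our main point is that the division can be avoided. A Cayley--Hamilton identity holds as soon as the top antisymmetrizer pairs to $1$ with \emph{some} endomorphism. We construct such an endomorphism for tensor products by examining the Jordan blocks of a regular unipotent element in characteristic $p$. The resulting numerical condition is modelled on Serre's theorem on semisimplicity of tensor products \cite{S}. The representation theory that we use goes back to Gelfand--Kazhdan and Georgiev--Mathieu \cite{GK,GM}, and antisymmetrizers replace exterior powers in a similar way in \cite{CEO}.

\subsection*{Conventions}
Curves are smooth, projective and geometrically connected. Motives are covariant, $\one$ is the unit motive, $\Lef$ is the Lefschetz motive, and $\Gamma_f$ is the graph of $f$. Unless stated otherwise, $p$ is a prime and $\Lambda$ is a commutative $\Z_{(p)}$-algebra. The symbol $\tr$ denotes the categorical trace; on $\End(M(X))$ it is the intersection number with the diagonal. We write $b_+(X)$ and $b_-(X)$ for the sums of the even and of the odd Betti numbers of $X_{\bar k}$.

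\section{Preliminaries}

\subsection{Numerically trivial correspondences}

\noindent For a motive $M$ over $k$, let $\cN(M)\subset\End(M)$ be the set of numerically trivial endomorphisms, defined as in the introduction. It is a two-sided ideal because the trace is cyclic. It is preserved by extension of the field and by extension of the coefficients.

\begin{Lem}\label{num}
If $\gamma_F=0$ for some extension $F/k$, then $\gamma\in\cN(M)$. Moreover, numerical triviality can be tested over $E=\bar k$ alone.
\begin{proof}
Traces are unchanged by field extension. The first assertion follows by embedding $E$ and $F$ in a common field. For the second, we may assume that $E\supset\bar k$. An endomorphism $\delta$ over $E$ spreads out over a smooth connected $\bar k$-variety, and $\tr(\gamma\circ\delta)$ equals its value at any closed point of that variety.
\end{proof}
\end{Lem}

\subsection{A Cayley--Hamilton identity}

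\noindent In the rest of this section, $\cC$ is a rigid symmetric monoidal category that is additive, idempotent complete and $\Lambda$-linear, with $\End(\one)=\Lambda$. For an object $V$, put
\[ a_m(V)=\sum_{\sigma\in S_m}\sgn(\sigma)\,\sigma\ \in\ \End(V^{\otimes m}). \]
If $m<p$, we write $\wedge^mV$ for the image of the idempotent $a_m(V)/m!$.

\begin{Def}
An object $V$ has \emph{rank $n$} if $a_{n+1}(V)=0$ and $\tr(\id_V)=n$. An object $W$ is \emph{determinantal of degree $N$} if $a_{N+1}(W)=0$ and there is $c\in\End(W^{\otimes N})$ with $\tr(c\circ a_N(W))=1$.
\end{Def}

\begin{Prop}\label{CH}
Let $W$ be determinantal of degree $N$, and let $f\in\End(W)[s]$ satisfy $\tr(f\circ h)=0$ in $\Lambda[s]$ for all $h\in\End(W)$. Then $f^N=0$.
\begin{proof}
Adjoin central variables $s,t$ to all morphism groups, and put $u=t-f$. Let $\tau_i$ be the transposition $(i,N+1)$. Decomposing $S_{N+1}$ into cosets gives
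\[ a_{N+1}=\Big(1-\sum_{i=1}^N\tau_i\Big)(a_N\otimes1). \]
Let $u^{(i)}$ be $u^{\otimes N}$ with its $i$-th factor replaced by the identity. Then
\[ (u^{\otimes N}\otimes1)\,\tau_i=(u^{(i)}\otimes1)\,\tau_i\,(1^{\otimes N}\otimes u), \]
and $1^{\otimes N}\otimes u$ commutes with $a_N\otimes1$. Now take the partial trace of $(cu^{\otimes N}\otimes1)a_{N+1}=0$ over the first $N$ factors. We obtain
\begin{equation}\label{adj}
\chi(t)\,\id_W=B(t)\,(t-f),\qquad \chi(t)=\tr(c\,u^{\otimes N}a_N),
\end{equation}
for some $B(t)\in\End(W)[s,t]$.

The coefficient of $t^N$ in $\chi(t)$ is $1$. Every other coefficient is a sum of traces of composites in which $f$ acts on at least one tensor factor. Taking the partial trace over the remaining factors writes such a trace as $\tr(f\circ h)$ with $h\in\End(W)[s]$, so it vanishes. Thus $\chi(t)=t^N$. Write both sides of (\ref{adj}) with the powers of $t$ on the right and substitute $t=f$. The result is $f^N=0$.
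\end{proof}
\end{Prop}

\begin{Lem}\label{sums}
\begin{enumerate}[label=(\alph*)]
\item If $W$ and $W'$ are determinantal of degrees $N$ and $N'$, then $W\oplus W'$ is determinantal of degree $N+N'$.
\item If $V=L_1\oplus\dots\oplus L_n$ has rank $n$ and $\tr(\id_{L_i})=1$ for all $i$, then each $L_i$ has rank $1$.
\end{enumerate}
\begin{proof}
(a) Each summand in the expansion of $(W\oplus W')^{\otimes(N+N'+1)}$ has at least $N+1$ factors $W$ or at least $N'+1$ factors $W'$. The full antisymmetrizer is a left multiple of the antisymmetrizer on those factors, so it vanishes. The diagonal block of $a_{N+N'}$ on $W^{\otimes N}\otimes W'^{\otimes N'}$ is $a_N(W)\otimes a_{N'}(W')$. Hence $c\otimes c'$, extended by zero, has the required property.

(b) The diagonal block of $a_{n+1}(V)=0$ on $L_i^{\otimes2}\otimes\bigotimes_{j\neq i}L_j$ is $a_2(L_i)\otimes\id$. Its partial trace over the last $n-1$ factors is $a_2(L_i)$.
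\end{proof}
\end{Lem}

\subsection{Tensor products}

\noindent The next result is the heart of the argument. Note that the degree $N$ is allowed to be much larger than $p$.

\begin{Thm}\label{tensor}
Let $V_1,\dots,V_r$ have ranks $n_1,\dots,n_r<p$, and let $1\leq m_i\leq n_i$ be integers with
\[ \sum_i m_i(n_i-m_i)\leq p-2. \]
Then $W=\bigotimes_i\wedge^{m_i}V_i$ is determinantal of degree $N=\prod_i\binom{n_i}{m_i}$.
\begin{proof}
\emph{Step 1: reduction to vector spaces.} For $j\geq1$, the group $\Sigma_j=\prod_iS_{jm_i}$ acts on $T_j=\bigotimes_iV_i^{\otimes jm_i}$. The object $W^{\otimes j}$ is cut out of $T_j$ by an idempotent $e_j\in\Z_{(p)}[\Sigma_j]$, and $a_j(W)$ is induced by an element $\alpha_j=e_j\alpha_je_j$ of this group ring. Neither element depends on $\cC$.

The action on $T_j$ factors through the ring $\Z_{(p)}\otimes\bigotimes_iR(n_i,jm_i)$ of Lemma \ref{anc1}. By that lemma, this ring acts faithfully when $V_i=\Q^{n_i}$. In that case $W$ has dimension $N$, so $\alpha_{N+1}$ acts as zero. Therefore $a_{N+1}(W)=0$ in $\cC$.

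For $\rho=(\rho_i)\in\Sigma_N$, the trace of $\rho$ on $T_N$ is $\prod_in_i^{z(\rho_i)}$, where $z$ counts cycles. So $\tr(\rho\alpha_N)$ is the image of an element of $\Z_{(p)}$ that does not depend on $\cC$. It suffices to find $\rho$ for which this element is a unit, since a multiple of $e_N\rho e_N$ will then serve as $c$.

We may therefore assume that $V_i=F^{n_i}$ with $F=\overline{\F}_p$. Put $T=T_N$ and $G=\prod_iGL(V_i)$. Schur--Weyl duality holds over every infinite field \cite[\S4]{DP}, so $\Sigma_N$ spans $\End_G(T)$. It remains to find $c\in\End_G(T)$ with $\tr(c\alpha_N)\neq0$.

\emph{Step 2: Jordan blocks.} Let a generator $u$ of $H=\Z/p$ act on each $V_i$ by a single unipotent Jordan block. Filter $\wedge^{m_i}V_i$ by the sum of the indices of the basis vectors. This filtration has $m_i(n_i-m_i)+1$ graded pieces, on which $u$ acts trivially. The product filtration on $W$ has at most $p-1$ graded pieces. Consequently
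\[ W|_H=J_{d_1}\oplus\dots\oplus J_{d_l},\qquad d_j\leq p-1, \]
where $J_d$ denotes the Jordan block of size $d$.

Choose a basis $w_1,\dots,w_N$ of $W$ by concatenating bases of these blocks. Then $\alpha_N(x)=\varphi(x)v$, where
\[ v=a_N(w_1\otimes\dots\otimes w_N) \]
and $\varphi$ is the projection $T\to W^{\otimes N}$ followed by the determinant. The line $Fv$ is a $G$-submodule with character $\theta=\det W$, and $\varphi:T\to\theta$ is $G$-equivariant.

Carry out the same constructions block by block. Let $v'\in\bigotimes_jJ_{d_j}^{\otimes d_j}\subset T$ be the tensor product of the antisymmetrized bases. Let $\varphi'$ be the projection of $T$ onto this $H$-summand, followed by the product of the $l$ determinants. Then $v'$ and $\varphi'$ are $H$-invariant, as are $v$ and $\varphi$, and
\begin{equation}\label{pair}
\varphi'(v)=\varphi(v')=d_1!\cdots d_l!\neq0\quad\text{in }F.
\end{equation}

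\emph{Step 3: from $H$ to $G$.} Apply Lemma \ref{anc2} to each factor of $T$. This gives a decomposition of $G$-modules $T=S\oplus P$, with $S$ semisimple and $P$ free over $F[H]$. An invariant vector in a free $F[H]$-module has the form $\sum_{h\in H}hx$, so every invariant linear form vanishes on it. By (\ref{pair}), the component of $v$ in $S$ is nonzero, and so is the restriction of $\varphi$ to $S$.

Since $S$ is semisimple, there is a $G$-map $\psi:T\to\theta$ with $\psi(v)=1$. There is also a vector $y\in S$ of character $\theta$ with $\varphi(y)=1$. The endomorphism $c(x)=\psi(x)y$ commutes with $G$, and $\tr(c\alpha_N)=\psi(v)\varphi(y)=1$.
\end{proof}
\end{Thm}

\section{Rost nilpotence principle}

\subsection{A nilpotence criterion}

\noindent From now on, $\cC$ is the category of $\Z/2$-graded Chow motives over $k$, with the symmetry modified by the Koszul sign rule. A motive can be regarded as an even or as an odd object of $\cC$. For an odd object $V$, the operator $a_m(V)$ is the usual symmetrizer $\sum\sigma$, the object $\wedge^mV$ is the usual $\Sym^mV$, and traces change sign. The motives $\one$ and $\Lef$ are even of rank $1$.

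\begin{Thm}\label{main}
Let $M=M_+\oplus M_-$ be a motive. Suppose that the even object $M_+$ and the odd object $M_-$ are determinantal of degrees $N_+$ and $N_-$. Then every $\gamma\in\cN(M)$ satisfies
\[ \gamma^m=0,\qquad m=N_+N_-+N_++N_-. \]
\begin{proof}
If one of the degrees is zero, the corresponding summand is zero and Proposition \ref{CH} applies. Otherwise write
\[ \gamma=\begin{pmatrix}\alpha&\beta\\ \beta'&\delta\end{pmatrix}. \]
All four blocks lie in $\cN(M)$. By Proposition \ref{CH}, $D=(1-s\delta)^{-1}$ is a polynomial in $s$ of degree at most $N_--1$. The polynomial $f=s\alpha+s^2\beta D\beta'$ has coefficients in $\cN(M_+)$ and degree at most $N_-+1$. By the same proposition, $Q=(1-f)^{-1}$ is a polynomial of degree at most $(N_+-1)(N_-+1)$. Block inversion gives
\[ \sum_{j\geq0}\gamma^js^j=(1-s\gamma)^{-1}=
\begin{pmatrix}Q&sQ\beta D\\ sD\beta'Q&D+s^2D\beta'Q\beta D\end{pmatrix}. \]
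The right side has degree at most $(N_+-1)(N_-+1)+2N_-=m-1$.
\end{proof}
\end{Thm}

\subsection{Curves}

\noindent Let $C$ be a curve of genus $g$ with a rational point $o$. The projector $\pi=\Delta_C-C\times o-o\times C$ defines a motive $h_1(C)$, and $M(C)=\one\oplus h_1(C)\oplus\Lef$. The next lemma is Kimura's theorem for curves \cite[\S4]{Ki}. We check that his argument needs no denominators.

\begin{Lem}\label{curve}
For every prime $p$, the odd object $h_1(C)$ has rank $2g$.
\begin{proof}
The usual trace of $\pi$ is $-2g$. Put $n=2g+1$, and let $q:C^n\to C^{(n)}$ be the quotient map. It is finite and flat, and $q^*q_*=\sum_{\sigma\in S_n}\sigma$. By Manin's identity principle, we must show that $\pi^{\otimes n}q^*q_*z=0$ whenever $Y$ is smooth projective and $z\in CH^*(Y\times C^n)$ lies in the image of $\pi^{\otimes n}$.

The Abel--Jacobi map $C^{(n)}\to J$ is the projective bundle of a vector bundle of rank $g+2$ on the Jacobian. We normalize this bundle so that the tautological class $\xi$ is the class of the divisor $o+C^{(n-1)}$. Then $q^*\xi=\sum_io_i$, where $o_i$ is the pull-back of $o$ from the $i$-th factor. The definition of $\pi$ shows that its composite with multiplication by $o$ is zero, in either order.

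It follows that $y=q_*z$ satisfies $\xi y=0$. Write $y=\sum_{i=0}^{g+1}\xi^iy_i$ with $y_i\in CH^*(Y\times J)$, and use the relation
\[ \xi^{g+2}+c_1\xi^{g+1}+\dots+c_{g+2}=0,\qquad c_i\in CH^i(J). \]
The coefficient of $\xi$ in $\xi y$ is $y_0-c_{g+1}y_{g+1}$. Since $\dim J=g$, we have $c_{g+1}=0$, and hence $y_0=0$. So $y$ is divisible by $\xi$. Therefore $q^*y$ is divisible by $\sum o_i$ and is killed by $\pi^{\otimes n}$.
\end{proof}
\end{Lem}

\begin{Def}
A curve of genus $g\geq1$ is \emph{$p$-split} if the ring of $k$-endomorphisms of its Jacobian contains a commutative subring of rank $2g$ whose discriminant is prime to $p$.
\end{Def}

\noindent For example, a curve over a finite field is $p$-split if the characteristic polynomial of Frobenius is separable modulo $p$. The property is preserved by field extension.

\begin{Lem}\label{split}
Let $C$ be $p$-split, with a rational point. There is a nonzero finite free $\Z_{(p)}$-algebra $R$ such that, with coefficients in $\Lambda\otimes R$, the odd object $h_1(C)$ is a sum of $2g$ objects of rank $1$.
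\begin{proof}
Let $O$ be a subring as in the definition. The algebra $O\otimes\Z_{(p)}$ is \'etale, so we can choose $R$ with $O\otimes R\cong R^{2g}$. The ring $O$ acts on $h_1(C)$, because the integral endomorphism ring of $h_1(C)$ is $\End(J)$.

For $\ell$ invertible in $k$, the Tate module $V_\ell J$ is a faithful module of dimension $2g$ over the \'etale algebra $O\otimes\Q_\ell$, so it is free of rank one. By the Lefschetz formula, the trace of $x\in O$ on the odd object $h_1(C)$ is thus $\mathrm{Tr}_{O/\Z}(x)$. Hence the $2g$ standard idempotents of $R^{2g}$ have trace $1$. Now apply Lemmas \ref{curve} and \ref{sums}(b).
\end{proof}
\end{Lem}

\subsection{Abelian varieties}

\noindent With rational coefficients, the decomposition below is due to Shermenev, Deninger--Murre \cite{DM} and K\"unnemann \cite{Kun}. We follow K\"unnemann's use of the logarithm. Fourier theory with bounded denominators is developed in \cite{H}; for our purpose it is quicker to work in $K$-theory.

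For abelian varieties $B$ and $A$, the group $\Hom(M(B),M(A))$ is a commutative ring under convolution, $x*y=\Gamma_{+}\circ(x\otimes y)\circ\Gamma_{\Delta}$. Its unit is $\Gamma_0$, and $\Gamma_f*\Gamma_{f'}=\Gamma_{f+f'}$.

\begin{Lem}\label{fourier}
Let $a=\dim A\geq1$, and let $f_1,\dots,f_m:B\to A$ be homomorphisms with $m>a+\dim B$. Then, with integer coefficients,
\[ (a-1)!\,(\Gamma_{f_1}-\Gamma_0)*\dots*(\Gamma_{f_m}-\Gamma_0)=0. \]
\begin{proof}
Let $\cP$ be the Poincar\'e bundle on $A\times\hat A$, and put $\cP_f=(f\times1)^*\cP$. Then $\cP_{f+f'}\cong\cP_f\otimes\cP_{f'}$. For dimension reasons, $\prod_i([\cP_{f_i}]-1)=0$ in $K_0(B\times\hat A)$.

Pull this relation back to $B\times A\times\hat A$, multiply by $[\cP^{-1}]$, and push forward to $B\times A$. The derived direct image of $\cP$ on $A$ is the skyscraper sheaf $k(0)$ in degree $a$ \cite[\S13]{Mu}. By flat base change along $(x,y)\mapsto f(x)-y$, our operation sends $[\cP_f]$ to $(-1)^a[\cO_{\Gamma_f}]$. Hence
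\[ \sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}[\cO_{\Gamma_{f_I}}]=0,\qquad f_I=\sum_{i\in I}f_i. \]
For a smooth subvariety $Z$ of codimension $a$, one has $c_j(\cO_Z)=0$ for $0<j<a$ and $c_a(\cO_Z)=(-1)^{a-1}(a-1)![Z]$ \cite[Ex.~15.3.1]{F}. Applying $c_a$ proves the lemma.
\end{proof}
\end{Lem}

\begin{Prop}\label{abelian}
Let $A$ be an abelian variety of dimension $g\geq1$, and let $p>3g$. There is an odd object $h_1(A)$ of rank $2g$ such that $M(A)$ is the motive underlying $\bigoplus_{i=0}^{2g}\wedge^ih_1(A)$.
\begin{proof}
Apply Lemma \ref{fourier} to homomorphisms $A\to A$ and $A\to A^2$. In both cases, any convolution product of $p$ elements of the form $\Gamma_f-\Gamma_0$ vanishes. So the convolution logarithm and exponential, truncated in degrees less than $p$, obey their usual identities. In particular, $f\mapsto\log\Gamma_f$ is additive.

Put $\pi=\log\Gamma_{\id}$. The lemma gives $\pi^{*(2g+1)}=0$, so multiplication by $n$ has graph
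\[ \Gamma_n=\exp(n\pi)=\sum_{i=0}^{2g}n^i\pi_i,\qquad\pi_i=\pi^{*i}/i!. \]
The Vandermonde matrix on $0,\dots,2g$ is invertible over $\Z_{(p)}$. The relations $\Gamma_m\circ\Gamma_n=\Gamma_{mn}$ therefore show that the $\pi_i$ are orthogonal idempotents with sum the identity. In the same way, the usual trace $\tr(\Gamma_n)=(n-1)^{2g}$ gives $\tr(\pi)=-2g$. Let $h_1(A)$ be the image of $\pi=\pi_1$.

Let $\Delta_i:A\to A^i$ be the diagonal, $\mu_i:A^i\to A$ the sum, and $\iota_j:A\to A^i$ the coordinate inclusions. Composition on the left with a homomorphism respects convolution. Hence
\[ \Gamma_{\Delta_2}\circ\pi=\log\Gamma_{\iota_1+\iota_2}=(\Gamma_{\iota_1}+\Gamma_{\iota_2})\circ\pi, \]
and by induction $\Gamma_{\Delta_i}\circ\pi=\sum_j\Gamma_{\iota_j}\circ\pi$ for all $i$. The map $\Delta_i\mu_i$ is the composite of $(\Delta_i)^{\times i}$ with the sum $(A^i)^i\to A^i$. It follows that
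\[ \Gamma_{\Delta_i\mu_i}\circ\pi^{\otimes i}=\sum_\phi\Gamma_{\phi_*}\circ\pi^{\otimes i}. \]
Here $\phi$ runs over the self-maps of $\{1,\dots,i\}$, and $\phi_*:A^i\to A^i$ has $j$-th coordinate $\sum_{\phi(l)=j}x_l$. If $\phi$ is not bijective, one coordinate of $\phi_*$ is zero. Then $\pi^{\otimes i}\circ\Gamma_{\phi_*}=0$, because $\pi\circ\Gamma_0=\pi_1\pi_0=0$.

Thus $x_i=\Gamma_{\mu_i}\circ\pi^{\otimes i}$ and $y_i=\pi^{\otimes i}\circ\Gamma_{\Delta_i}$ satisfy
\[ y_ix_i=\sum_{\sigma\in S_i}\sigma\circ\pi^{\otimes i},\qquad x_iy_i=\pi^{*i}. \]
For $1\leq i\leq2g$, these formulas identify the image of $\pi_i$ with $\Sym^ih_1(A)$. The image of $\pi_0=\Gamma_0$ is $\one$.

Finally, let $x=x_{2g+1}$. We have $\Gamma_n\circ x=n^{2g+1}x$, so $(n^j-n^{2g+1})\pi_jx=0$ for all $n$. Take $n=0$ if $j=0$. If $1\leq j\leq2g$, take for $n$ a primitive root modulo $p$, and note that $0<2g+1-j<p-1$. In each case $\pi_jx=0$. So $x=0$, and the symmetrizer $y_{2g+1}x$ of $h_1(A)^{\otimes(2g+1)}$ vanishes.
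\end{proof}
\end{Prop}

\subsection{Main results}

\noindent Put $w_p(Y)=0$ if $Y$ is a $p$-split curve, and $w_p(Y)=w(Y)$ otherwise. The following refines Theorem \ref{A}.

\begin{Thm}\label{products}
Let $X=X_1\times\dots\times X_r$ be a product of curves and torsors under abelian varieties over a field $k$. Put $d=\dim X$ and $b_\pm=b_\pm(X)$. If $p>1+\sum_iw_p(X_i)$, then every $\gamma\in\cN(M(X))$ satisfies
\[ \gamma^{(d+1)(b_+b_-+b_++b_-)}=0. \]
In particular, this holds if $\gamma$ vanishes over some extension of $k$.
\begin{proof}
An endomorphism of $M(X)$ that vanishes over $k(X)$ has zero $(d+1)$-st power, for any coefficient ring (\cite[Lem.~3.2]{VZ}; see \cite[Thm.~3.1]{Ku} for this form). After passing to $k(X)$, it is therefore enough to prove $\gamma^{b_+b_-+b_++b_-}=0$ when every $X_i$ has a rational point. We may also make a nonzero finite free extension of the coefficients, since this is injective on Chow groups. So we may assume that the conclusion of Lemma \ref{split} holds for each $p$-split factor.

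Regard the one-dimensional factors as curves. An abelian factor of dimension $g\geq2$ satisfies $p>g^2+1$. Since $p$ is prime, this forces $p>3g$, so Proposition \ref{abelian} applies. Expanding $M(X)=\bigotimes M(X_i)$, we obtain a sum of homogeneous objects $W=\bigotimes W_i$, where each $W_i$ is one of the following:
\begin{enumerate}[label=(\roman*)]
\item an object of rank $1$;
\item the object $h_1(X_i)$ of rank $2g$, for a curve of genus $g\geq1$ that is not $p$-split;
\item an object $\wedge^jh_1(X_i)$ with $1\leq j\leq2g$, for an abelian variety of dimension $g$.
\end{enumerate}
The corresponding numbers $m_i(n_i-m_i)$ are $0$, $2g-1$ and $j(2g-j)\leq g^2$. Their sum is at most $\sum w_p(X_i)\leq p-2$, and all the ranks $n_i$ are less than $p$. By Theorem \ref{tensor}, every $W$ is determinantal. By Lemma \ref{sums}(a), the sums of the even and of the odd $W$ are determinantal, of degrees $b_+$ and $b_-$. Theorem \ref{main} and Lemma \ref{num} finish the proof.
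\end{proof}
\end{Thm}

\noindent The exponent does not depend on $p$. So, for $w=\sum w(X_i)$, the Rost nilpotence principle holds for $X$ with coefficients in $\Z[1/(w+1)!]$. In the following case no prime has to be inverted.

\begin{Cor}\label{ss}
Let $k$ be a field containing $\overline{\F}_\ell$, and let $X$ be a product of supersingular elliptic curves defined over $\overline{\F}_\ell$. Then $X_k$ satisfies the Rost nilpotence principle with integer coefficients.
\begin{proof}
The endomorphism ring of each factor is a maximal order in a quaternion algebra. For every prime $p$ it maps onto $M_2(\F_p)$ or $\F_{p^2}$, so it contains an element whose reduced characteristic polynomial is separable modulo $p$. Thus each factor is $p$-split for every $p$. By Theorem \ref{products}, a fixed power of a correspondence killed by a field extension vanishes after localization at each prime. Hence that power is zero.
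\end{proof}
\end{Cor}

\noindent Recall that the rational motive of $X$ is \emph{finite-dimensional} if it is a sum $M_+\oplus M_-$ such that some exterior power of $M_+$ and some symmetric power of $M_-$ vanish. In that case $\wedge^{b_++1}M_+=0$ and $\Sym^{b_-+1}M_-=0$, and the identity of $M_\pm$ has trace $\pm b_\pm$, where $b_\pm=b_\pm(X)$ \cite{Ki,AK}. The case $n=1$ of the next result is Theorem \ref{B}.

\begin{Thm}\label{kimura}
Let $X$ be a smooth projective variety over $k$ with finite-dimensional rational motive, and put $b=\max(b_+,b_-)$. There is an integer $D\geq1$ with the following property. For every $n\geq1$, every prime $p\nmid D$ with $p>1+n(b-1)$, and every extension $E/k$, each $\gamma\in\cN(M(X^n_E))$ satisfies $\gamma^m=0$, where
\[ m=(b_+(X^n)+1)(b_-(X^n)+1)-1. \]
If also $p>m$, then $\cN(M(X_E^n))^{2^m-1}=0$.
\begin{proof}
The idempotence of the projector onto $M_+$, and the two vanishing statements above, are finitely many identities in rational Chow groups. Since $CH\otimes\Q=\varinjlim_D CH\otimes\Z[1/D]$, the projector lifts to some $\Z[1/D]$ over which all these identities hold. They persist over $E$.

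For $p\nmid D$, the even object $M_+$ thus has rank $b_+$ and the odd object $M_-$ has rank $b_-$. Theorem \ref{tensor} applies to every nonzero tensor product of $n$ of these objects, since $n(b-1)\leq p-2$. The first assertion follows from Lemma \ref{sums}(a) and Theorem \ref{main}.

The second follows from the Nagata--Higman theorem \cite{Hi}: if $m!$ is invertible, then in an algebra without unit satisfying $x^m=0$, every product of $2^m-1$ elements is zero.
\end{proof}
\end{Thm}

\noindent Because the nilpotence statement covers all numerically trivial correspondences, it also gives unique decomposition, without any assumption that the motive is geometrically split.

\begin{Cor}
Let $M$ be $M(X)$ or $M(X_E^n)$, under the hypotheses of Theorem \ref{products} or \ref{kimura} respectively, and let $\Lambda=\Z/p^e$. Then no nonzero summand of $M$ vanishes over a field extension. Every summand of $M$ is a finite sum of indecomposable motives, which are unique up to order and isomorphism.
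\begin{proof}
The first claim holds because a nilpotent idempotent is zero. Integral cycles modulo numerical equivalence over an algebraically closed field form a finitely generated group. So Lemma \ref{num} shows that $\End(M)/\cN(M)$ is finite. Since $\cN(M)$ is nil, the ring $\End(M)$ is semiperfect. Hence every summand of $M$ is a finite sum of objects with local endomorphism rings, and the Krull--Schmidt theorem applies.
\end{proof}
\end{Cor}

\begin{Rem}\label{sharp}
The strict inequality in Theorem \ref{A} is needed, for every $p$. Let $C$ be a complex elliptic curve without complex multiplication, and let $X=C^{p-1}$, so that $p=1+\sum w(X_i)$. The idempotent
\[ e=\frac1{(p-1)!}\sum_{\sigma\in S_{p-1}}\sgn(\sigma)\,\sigma\circ\pi^{\otimes(p-1)} \]
cuts out $\Sym^{p-1}H_1(C,\Z_{(p)})$ in homology. This lattice has rank $p$ and is rationally an absolutely irreducible representation of the Hodge group $SL_2$. For any correspondence $\delta$ with coefficients in $\Z_{(p)}$, the composite $e\delta e$ therefore acts on it by a scalar in $\Z_{(p)}$. So $\tr(e\delta)$ is divisible by $p$, and $e$ is a nonzero numerically trivial idempotent modulo $p$. It survives every field extension, so it does not contradict Rost nilpotence itself.
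\end{Rem}

\appendix
\section{Two lemmas from representation theory}

\noindent Both lemmas used in the proof of Theorem \ref{tensor} are known. We include proofs of the exact statements that we need. The first is a form of the second fundamental theorem of invariant theory \cite{DP}.

\begin{Lem}\label{anc1}
Let $R(n,m)$ be the quotient of $\Z[S_m]$ by the two-sided ideal generated by the antisymmetrizer on $n+1$ letters (the zero ideal if $m\leq n$). Then $R(n,m)$ is a free abelian group and acts faithfully on $(\Q^n)^{\otimes m}$.
\begin{proof}
Suppose that $\sigma$ has a decreasing subsequence of length $n+1$. Antisymmetrizing over its positions expresses $\sigma$, in $R(n,m)$, through lexicographically smaller permutations. So $R(n,m)$ is spanned by the permutations with no such subsequence. By the Robinson--Schensted correspondence, their number is $\sum f_\lambda^2$, where $\lambda$ runs over the partitions of $m$ with at most $n$ rows and $f_\lambda$ counts standard tableaux. By Schur--Weyl duality, this is also the dimension of the image of $\Q[S_m]$ in $\End((\Q^n)^{\otimes m})$. The spanning permutations therefore act by linearly independent operators.
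\end{proof}
\end{Lem}

\noindent The second lemma belongs to the theory of tilting modules \cite{GK,GM}.

\begin{Lem}\label{anc2}
Let $F=\overline{\F}_p$ and $V=F^n$ with $n<p$. Let $H=\Z/p$ act on $V$ by a single unipotent Jordan block. For every $m$, the $GL(V)$-module $V^{\otimes m}$ is the direct sum of a semisimple module and a module that is free over $F[H]$.
\begin{proof}
We may assume that $n\geq2$. For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, put $h(\lambda)=\lambda_1-\lambda_n+n-1$. If $h(\lambda)\leq p$, then the simple module $L(\lambda)$ equals both the Weyl module and the induced module of highest weight $\lambda$ \cite[II.5.6]{J}. Its character is then the Schur polynomial, and there are no nontrivial extensions between two such modules \cite[II.4.13]{J}. If $h(\lambda)<p$, Pieri's rule therefore shows that $V\otimes L(\lambda)$ is a direct sum of modules $L(\mu)$ with $h(\mu)\leq p$.

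We claim that $V^{\otimes m}$ is a sum of modules $L(\lambda)$ with $h(\lambda)<p$ and of an $H$-free module. This is clear for $m=0$, and tensoring with $V$ preserves freeness. By induction, it suffices to show that a summand $L(\mu)$ of $V^{\otimes m}$ with $h(\mu)=p$ is $H$-free.

Put $\zeta=\exp(\pi\sqrt{-1}/p)$ and $[j]=(\zeta^j-\zeta^{-j})/(\zeta-\zeta^{-1})$. Define a function $\delta$ on $F[H]$-modules, additive in direct sums, by $\delta(J_d)=[d]$. Then $\delta\geq0$, with equality exactly on free modules. The rules $J_2\otimes J_d\cong J_{d-1}\oplus J_{d+1}$ for $d<p$ and $J_2\otimes J_p\cong J_p^{\oplus2}$ give $\delta(J_2^{\otimes j})=[2]^j$.

Identify $V$ with $\Sym^{n-1}U$, where $U$ is the standard module of $SL_2$ and $H$ acts through unipotent matrices. Since $n<p$, this is a summand of $U^{\otimes(n-1)}$. So the restriction $Q$ of $L(\mu)$ to $SL_2$ is a summand of a tensor power of $U$, and is a tilting module. Its character is an integer polynomial in that of $U$, and tilting modules are determined by their characters \cite[II.E]{J}. Hence $Q\oplus Q'\cong Q''$, where $Q'$ and $Q''$ are sums of tensor powers of $U$. It follows that $\delta(Q)$ is the value at $\zeta$ of the character of $Q$. By Weyl's formula,
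\[ \delta(Q)=\prod_{i<j}\frac{[\mu_i-\mu_j+j-i]}{[j-i]}. \]
The denominators are nonzero, and the numerator for $(i,j)=(1,n)$ is $[p]=0$. So $Q$ is free.
\end{proof}
\end{Lem}

\end{document}
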